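\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sH}{\mathsf H}

\title{Global large solutions of the Navier--Stokes--Korteweg system
in the parabolic and dispersive regimes,\\ up to the energy-critical pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes--Korteweg system on $\T^2$ and $\T^3$
with viscosities $\mu=\nu\rho^\alpha$, $\lambda=2\nu(\alpha-1)\rho^\alpha$,
capillarity $\kappa=\varepsilon^2\alpha^2\rho^{2\alpha-3}$ and pressure
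$\rho^\gamma$. For arbitrarily large data away from vacuum we prove global
existence of strong solutions, uniform upper and lower density bounds, and
exponential convergence to equilibrium. In two dimensions we allow
$\frac12\le\alpha\le1$ and $\gamma\ge1$. In three dimensions we allow
$0.67661\le\alpha\le1$ and $1\le\gamma\le6\alpha-3$, which includes the
energy-critical exponent. The ratio $\varepsilon/\nu$ ranges over an explicit
interval that starts at $2\alpha-1$ and, for almost the whole range of $\alpha$,
extends into the dispersive regime $\varepsilon>\nu$. At the two-dimensional
endpoint $\alpha=\frac12$, all $\varepsilon,\nu>0$ are allowed.
\end{abstract}

\section{Introduction}

Let $N\in\{2,3\}$, $\T^N=\R^N/\mathbb Z^N$, $\nu,\varepsilon>0$ and
$\gamma\ge1$. We consider
\begin{equation}\label{nsk}
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho^\gamma
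=\dv(2\mu\,\mathbb Du)+\nabla(\lambda\dv u)
+\rho\nabla\big(\kappa\Delta\rho+\tfrac12\kappa'|\nabla\rho|^2\big),
\end{aligned}
\end{equation}
where $\mathbb Du=\frac12(\nabla u+\nabla u^\top)$ and
\[
\mu=\nu\rho^\alpha,\qquad \lambda=2\nu(\alpha-1)\rho^\alpha,\qquad
\kappa=\varepsilon^2\alpha^2\rho^{2\alpha-3}.
\]
The last term of \eqref{nsk} is the divergence of the Korteweg tensor. The
physical condition $2\mu+N\lambda\ge0$ means $\alpha\ge1-1/N$. The data satisfy
\begin{equation}\label{data}
\rho_0\in H^3,\qquad \min\rho_0>0,\qquad u_0\in H^2,
\end{equation}
and we put $\bar\rho=\int\rho_0$ and $\bar u=\bar\rho^{-1}\int\rho_0u_0$. A
\emph{strong solution} on $[0,T]$ is a solution with $\rho>0$ and
\[
\rho\in C([0,T];H^3)\cap L^2(0,T;H^4),\qquad
u\in C([0,T];H^2)\cap L^2(0,T;H^3).
\]
The equations then give $\rho_t\in C_tH^1\cap L^2_tH^2$ and
$u_t\in C_tL^2\cap L^2_tH^1$.

\subsection{Previous results}

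\paragraph{The case $\alpha<1$.}
Gu, Huang, Meng and Zhou \cite{GHMZ} proved global existence for large data on
the torus, and Huang, Lei and Zhou \cite{HLZ} did so on $\R^N$. The best result
we know is that of Huang and Meng \cite[Theorem 1.1]{HM}. It assumes either
\[
N=2,\qquad \tfrac{\sqrt5-1}2<\alpha<1,\qquad \gamma\ge1,
\]
or
\[
N=3,\qquad \frac{9\sqrt3-4\sqrt2}{9\sqrt3-2\sqrt2}<\alpha<1,\qquad
1\le\gamma<\gamma_{\rm HM}:=\frac{111\alpha^2-122\alpha+33}{21\alpha-13}.
\]
It also assumes $\varepsilon\le\nu$ and
$\sqrt{1-\varepsilon^2/\nu^2}<\beta^+$, where $\beta^+\in(0,1)$ solves
\begin{equation}\label{beta}
\frac{2\alpha}{1-\alpha}
=\frac{4(1-\beta^+)(N\alpha-N+1)}
{\big(\beta^++\sqrt N(1-\alpha)(1-\beta^+)\big)^2}.
\end{equation}
Since $\beta^+$ is at most about $0.27$ \cite{GHMZ}, this forces
$0.96<\varepsilon/\nu\le1$. The conclusions are global existence, uniform
density bounds, and $\|\rho-\bar\rho\|_{H^3}+\|\nabla u\|_{H^1}\to0$, without a
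rate.

The remarks after Theorem 1.1 of \cite{GHMZ} leave open the regime
$\varepsilon>\nu$ and the two-dimensional range
$\frac12<\alpha\le\frac{\sqrt5-1}2$. They single out the endpoint
$\alpha=1-1/N$ as particularly difficult.

\paragraph{The case $\alpha=1$, $\varepsilon=\nu$.}
Global existence on the torus is due to Huang, Meng and Zhang \cite{HMZ}, with
$\gamma<7/3$ if $N=3$. Huang and Meng \cite[Theorem 1.2]{HM} reached
$\gamma<11/4$ and a uniform upper density bound, and asked for a uniform lower
bound. Li, L\"u and Zhou \cite{LLZ} treated $\gamma<3$ in bounded domains. For
the three-dimensional system coupled to a Poisson equation, Huang and Zhou
\cite{HZ} obtained $\gamma\le3$, two-sided uniform bounds and, on the torus,
exponential convergence.

\subsection{Results}

Let $\alpha_*=0.67660\ldots$ be the real root of the increasing cubic
$4\alpha^3-2\alpha^2+\alpha-1$, and set
\[
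K_2(\alpha)=\frac1{\alpha\sqrt{2\alpha-1}},\qquad
K_3(\alpha)=\frac{2\sqrt{3\alpha-2}}{(3\alpha-1)(2\alpha-1)},\qquad
K_2(\tfrac12)=\infty .
\]

\begin{theorem}\label{main}
Let $\varepsilon,\nu>0$, and assume either
\begin{align}
&N=2,\quad \tfrac12\le\alpha\le1,\quad \gamma\ge1,\quad
2\alpha-1\le\frac\varepsilon\nu\le K_2(\alpha),\qquad\text{or}\label{h2}\\
&N=3,\quad \alpha_*<\alpha\le1,\quad 1\le\gamma\le6\alpha-3,\quad
2\alpha-1\le\frac\varepsilon\nu\le\max\{1,K_3(\alpha)\}.\label{h3}
\end{align}
Then for all data \eqref{data}, system \eqref{nsk} has a unique global strong
solution. For all $t\ge0$ it satisfies
\[
C^{-1}\le\rho(\cdot,t)\le C,\qquad
\|\rho(t)-\bar\rho\|_{H^3}+\|u(t)-\bar u\|_{H^2}\le Ce^{-\sigma t}.
\]
The rate $\sigma>0$ depends only on $N,\alpha,\gamma,\nu,\varepsilon,\bar\rho$.
The constant $C$ depends only on these and on $\min\rho_0$,
$\|\rho_0\|_{H^3}$, $\|u_0\|_{H^2}$.
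\end{theorem}

Throughout we write $\theta=1-\alpha$. Theorem \ref{main} contains both main
theorems of \cite{HM}. To our knowledge the following points are new.

\begin{enumerate}
\item \emph{The dispersive regime $\varepsilon>\nu$.} We have $K_2>1$ for
$\frac12\le\alpha<1$, and $K_3>1$ for $0.678\le\alpha<1$. Indeed, for
$0<\theta<\frac13$ the inequality $K_3>1$ is equivalent to
$16-73\theta+84\theta^2-36\theta^3>0$, and this decreasing cubic is positive at
$\theta=0.322$.

\item \emph{A larger parabolic range.} For $\varepsilon\le\nu$ our condition
reads $1-\varepsilon^2/\nu^2\le4\alpha\theta$, whereas \eqref{beta} gives
$(\beta^+)^2\le2\theta(1-N\theta)/\alpha<2\theta<4\alpha\theta$.

\item \emph{The viscosity exponent.} In two dimensions every physical exponent
$\alpha\le1$ is covered. This includes the endpoint $\alpha=\frac12$, where no
relation between $\varepsilon$ and $\nu$ is needed. In three dimensions the
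threshold falls from about $0.778$ to about $0.677$; the physical limit is
$2/3$.

\item \emph{The energy-critical pressure for $\alpha<1$.} We have
\[
6\alpha-3-\gamma_{\rm HM}=\frac{(3\alpha-2)(5\alpha-3)}{21\alpha-13}>0 .
\]
On $\R^3$ the system is invariant under
$(\rho,u)\mapsto(R\rho,R^{(\gamma-1)/2}u)
(R^{(\gamma+1)/2-\alpha}x,R^{\gamma-\alpha}t)$, which multiplies the energy by
$R^{(6\alpha-3-\gamma)/2}$. So we cover all subcritical and critical
$\gamma\ge1$.

\item \emph{Exponential convergence for $\alpha<1$.}
\end{enumerate}

For example, when $N=3$ and $\alpha=0.8$, the result of \cite{HM} needs roughly
$\gamma<1.695$ and $0.993<\varepsilon/\nu\le1$. Theorem \ref{main} allows
$\gamma\le1.8$ and $0.6\le\varepsilon/\nu\le1.5$.

The case $\alpha=1$ answers the question in \cite{HM} about the uniform lower
bound. In three dimensions it is the field-free counterpart of \cite{HZ}, and we
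include it with a short proof.

We do not claim that the bounds on $\varepsilon/\nu$ or the number $\alpha_*$
are sharp. For the remaining ratios in two dimensions we show that only vacuum
can cause breakdown.

\begin{theorem}\label{second}
Let $N=2$, $\frac12<\alpha\le1$, $\gamma\ge1$, and let $\varepsilon,\nu>0$ be
arbitrary. If the strong solution with data \eqref{data} has a finite maximal
time $T^*$, then $\sup\rho<\infty$ and $\inf\rho=0$ on $\T^2\times[0,T^*)$.
\end{theorem}

\subsection{Method and credits}

Let $w=\rho^{-1}\nabla\rho^\alpha$. The papers \cite{GHMZ,HLZ,HM} estimate
moments of one effective velocity $u+cw$ and then apply Moser iteration to the
density. We instead build a functional $Y\simeq\int\rho(|u|^p+|w|^p)$ that only
the pressure can increase. For $p=1/\theta$,
\[
\rho|w|^p=\alpha^p|\nabla\log\rho|^p ,
\]
so Morrey's inequality gives both density bounds at once. The functional uses
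two real effective velocities if $\varepsilon<\nu$, three nearby velocities if
$\varepsilon=\nu$, and one complex velocity if $\varepsilon>\nu$. Its growth
rate is at most $C\|\rho\|_\infty^{\gamma-\alpha}$, and we show that the entropy
dissipation controls this quantity. The endpoint $\alpha=\frac12$ needs a
separate argument, based on $A_2$ weights.

The formulation in terms of $(u,w)$ comes from \cite{BCNV,BGL}, and the entropy
is of Bresch--Desjardins type \cite{BDL,BDZ}. The real effective velocities
appear in \cite{AS,BH,GHMZ}. Velocity moment estimates for degenerate
viscosities go back to \cite{MV}. The algebra in Section \ref{smom} is in the
spirit of the $L^p$-dissipativity theory of Cialdea and Maz'ya \cite{CM}. For
$\alpha=1$, the paper \cite{HZ} uses the time integrability of
$\|\rho\|_\infty^2$ and deduces decay from eventual smallness; Lemma \ref{max}
and Section \ref{sdecay} play these roles here. The numbers $0.67661$ and
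$6\alpha-3$ also occur for spherically symmetric flows without capillarity; see
the introduction of \cite{HL}.

\paragraph{Notation.}
Integrals are over $\T^N$ unless indicated, and $\|\cdot\|_p$ is the $L^p$ norm.
We write $\dot f=f_t+u\cdot\nabla f$, so that
$\frac d{dt}\int\rho f=\int\rho\dot f$. Our conventions are
$(\nabla f)_{ij}=\partial_jf_i$, $(\dv A)_i=\partial_jA_{ij}$ and
$\langle A,B\rangle=\operatorname{Re}\sum A_{ij}\overline{B_{ij}}$. Constants
may always depend on $N,\alpha,\gamma,\nu,\varepsilon$. From now on we assume
that $1-1/N<\alpha\le1$ or $(N,\alpha)=(2,\frac12)$.

\section{Reformulation and local theory}

\subsection{A parabolic system}

Let $\varphi'(s)=\alpha s^{\alpha-2}$, and put
\[
\phi=\varphi(\rho),\qquad w=\nabla\phi,\qquad a=\rho^{-\theta},\qquad
h=\frac\gamma\alpha\rho^{\gamma-\alpha}.
\]
Then $\rho w=\nabla\rho^\alpha$, $\alpha\nabla a=-\theta w$ and
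$\nabla\rho^\gamma=\rho hw$. For $N\times N$ matrices define
\[
\sS A=A-\theta(\tr A)I,\qquad
q(A)=\langle\sS A,A\rangle=|A|^2-\theta|\tr A|^2 .
\]
The map $\sS$ is self-adjoint, with eigenvalues $1$ and $1-N\theta\ge0$.

The continuity equation is equivalent to
\begin{equation}\label{phi}
\phi_t=-u\cdot w-\alpha a\dv u .
\end{equation}
Direct differentiation gives, for every vector field $f$,
\[
\rho^{-1}\dv\big(\rho^\alpha\sS\nabla f^\top\big)
=\nabla(\alpha a\dv f)+(\nabla f)^\top w,
\]
and also
\[
\kappa\Delta\rho+\tfrac12\kappa'|\nabla\rho|^2
=\varepsilon^2\big(\alpha a\dv w+\tfrac12|w|^2\big).
\]
We use the first identity with $f=u$ in the gradient of \eqref{phi}, and with
$f=w$ in the capillary term. Since $\nabla w$ is symmetric, we obtain
\[
\rho\dot w=-\dv\big(\rho^\alpha\sS\nabla u^\top\big),\qquad
\rho\dot u+\rho hw
=\dv\big(\rho^\alpha\sS(\nu\nabla u+\nu\nabla u^\top+\varepsilon^2\nabla w)\big).
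\]
In terms of $v=u+\nu w$ this reads
\begin{equation}\label{vw}
\begin{aligned}
\rho\dot v+\rho hw
&=\dv\big(\rho^\alpha\sS(\nu\nabla v+(\varepsilon^2-\nu^2)\nabla w)\big),\\
\rho\dot w&=\dv\big(\rho^\alpha\sS(\nu\nabla w-\nabla v^\top)\big).
\end{aligned}
\end{equation}

Put $\tau=\sqrt{\nu^2+\varepsilon^2}$ and $U=(v,\tau w)\in\R^{2N}$. For a field
$V=(f,\tau g)$ define the constant-coefficient operators
\[
\cA\nabla V=\Big(\sS\big(\nu\nabla f+(\varepsilon^2-\nu^2)\nabla g\big),\
\tau\sS\big(\nu\nabla g-\nabla f^\top\big)\Big),\qquad
\cL V=\dv(\cA\nabla V).
\]
Then \eqref{vw} is $\rho\dot U=\dv(\rho^\alpha\cA\nabla U)-\rho h\,(w,0)$, that
is,
\begin{equation}\label{U}
U_t=a\cL U+(\cA\nabla U)w-(\nabla U)u-h\,(w,0).
\end{equation}

Call $V$ \emph{admissible} if $\nabla g$ is symmetric. The field $U$ and its
partial derivatives are admissible. For admissible $V$, expanding and using
$\varepsilon^2-\nu^2-\tau^2=-2\nu^2$ gives
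\begin{equation}\label{form}
\langle\cA\nabla V,\nabla V\rangle
=\nu\,q(\nabla f-\nu\nabla g)+\nu\varepsilon^2q(\nabla g).
\end{equation}

\begin{lemma}\label{garding}
There are $c_0,C>0$ such that, for every admissible $V\in H^2$ and every
positive Lipschitz function $\zeta$,
\begin{align*}
-\int\zeta\,\cL V\cdot V
&\ge c_0\int\zeta|\nabla V|^2-C\int|\nabla\zeta||V||\nabla V|,\\
\int\zeta\,\cL V\cdot\Delta V
&\ge c_0\int\zeta|\nabla^2V|^2-C\int|\nabla\zeta||\nabla V||\nabla^2V|.
\end{align*}
\end{lemma}

\begin{proof}
By mollification we may take $V$ smooth. Since
$(\dv f)^2=\partial_if_j\,\partial_jf_i+\dv(f\dv f-f\cdot\nabla f)$, we have
\begin{equation}\label{null}
q(\nabla f)\ge\alpha|\nabla f|^2-\theta\dv(f\dv f-f\cdot\nabla f).
\end{equation}
Together with \eqref{form}, this gives
\[
\int\zeta\langle\cA\nabla V,\nabla V\rangle
\ge c_0\int\zeta|\nabla V|^2-C\int|\nabla\zeta||V||\nabla V|.
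\]
The first claim follows by one integration by parts. Two integrations by parts
show that $\int\zeta\cL V\cdot\Delta V$ differs from
$\sum_k\int\zeta\langle\cA\nabla\partial_kV,\nabla\partial_kV\rangle$ by at most
$C\int|\nabla\zeta||\nabla V||\nabla^2V|$. Applying the last display to
$\partial_kV$ gives the second claim.
\end{proof}

\subsection{Sobolev estimates and continuation}

Write $X_j=\|\nabla^jU\|_2^2$. On the torus we have $X_1\le X_2\le X_3$ and
$X_2^2\le X_1X_3$. Also $\|w\|_6^2\le CX_1$, because $w$ has mean zero.

\begin{lemma}\label{high}
Let $N<p<\infty$. As long as $\Lambda^{-1}\le\rho\le\Lambda$, a strong solution
satisfies
\begin{align}
X_1'+cX_2&\le C\big(1+\|U\|_p^{2p/(p-N)}\big)X_1,\label{X1}\\
X_2'+cX_3&\le C\big(1+\|U\|_{H^1}^4\big)X_2,\label{X2}
\end{align}
where $c,C>0$ depend on $\Lambda$ and $p$.
\end{lemma}

\begin{proof}
Test \eqref{U} with $-\Delta U$. Use Lemma \ref{garding} with $\zeta=a$, the
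bound $|\nabla a|\le C|U|$, and Young's inequality. This gives
\[
X_1'+cX_2\le C\big\||U||\nabla U|\big\|_2^2+C\|w\|_2^2 .
\]
By the H\"older and Gagliardo--Nirenberg inequalities, the right side is at most
$C\|U\|_p^2X_1^{1-N/p}X_2^{N/p}+CX_1$. Young's inequality gives \eqref{X1}.

Next, $V=\partial_kU$ satisfies
\[
|V_t-a\cL V|\le C\big(|U||\nabla^2U|+|\nabla U|^2+|\nabla w|+|w|^2\big).
\]
Testing with $-\Delta V$ in the same way gives
\[
X_2'+cX_3\le
C\big(\|U\|_6^2\|\nabla^2U\|_3^2+\|\nabla U\|_4^4+X_1+X_1^2\big).
\]
Here $\|\nabla^2U\|_3^2\le CX_2^{1/2}X_3^{1/2}$ and
$\|\nabla U\|_4^4\le CX_1^{1/2}X_2^{3/2}\le CX_1X_2^{1/2}X_3^{1/2}$. Young's
inequality gives \eqref{X2}.
\end{proof}

\begin{proposition}\label{local}
For all $\varepsilon,\nu>0$ and all data \eqref{data}, there is a unique strong
solution on a maximal interval $[0,T^*)$. Suppose that, for some $T<\infty$ and
$N<p<\infty$,
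\begin{equation}\label{crit}
\|\rho\|_\infty+\|\rho^{-1}\|_\infty+\|U\|_p\le\Lambda
\qquad\text{on }[0,\min\{T,T^*\}).
\end{equation}
Then $T^*>T$, and $\sup_{[0,T]}\|U\|_{H^2}$ is bounded in terms of
$T,p,\Lambda$ and $\|U(0)\|_{H^2}$.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $P_n$ be the projection onto Fourier modes of size at most
$n$. Apply $P_n$ to the right side of \eqref{phi} and to the right side of the
momentum equation solved for $u_t$. Solve the resulting ordinary differential
equations for $(\phi_n,u_n)$, with $\rho_n=\varphi^{-1}(\phi_n)$ and data
$P_n(\phi_0,u_0)$. This makes sense for large $n$, since $P_n\phi_0\to\phi_0$
uniformly.

As $P_n$ commutes with derivatives, $U_n$ solves \eqref{U} with $P_n$ applied to
the right side. The proof of Lemma \ref{high} tests only with derivatives of
$U$, so it applies to $U_n$; we take $p=6$. Let $y=1+\|U_n\|_2^2+X_1+X_2$, with
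$X_j$ computed for $U_n$. As long as
$\frac12\min\rho_0\le\rho_n\le2\max\rho_0$, we get
\[
\|\partial_tU_n\|_2\le Cy,\qquad y'+cX_3\le Cy^3,\qquad
\|\partial_t\phi_n\|_\infty\le C\big(y+X_3^{1/2}\big).
\]
For a short time, therefore, $y$ and $\int X_3\,dt$ are bounded and
$\|\phi_n(t)-\phi_n(0)\|_\infty\le Ct^{1/2}$. So the bounds on $\rho_n$ persist
on an interval whose length depends only on upper bounds for $\rho_0$,
$\rho_0^{-1}$ and $\|U(0)\|_{H^2}$. The Aubin--Lions lemma gives a solution with
$U\in L^\infty_tH^2\cap L^2_tH^3$. By \eqref{U}, $U_t\in L^2_tH^1$, and so
$U\in C_tH^2$.

\emph{Uniqueness.} For two solutions let $\tilde U=U_1-U_2$ and
$\tilde\phi=\phi_1-\phi_2$. Then
\begin{align*}
|\tilde U_t-a_1\cL\tilde U|
&\le C\big(|\tilde\phi|(1+|\nabla^2U_2|)+|\tilde U|(1+|\nabla U_2|)
+|\nabla\tilde U|\big),\\
|\tilde\phi_t|&\le C\big(|\tilde U|+|\nabla\tilde U|+|\tilde\phi||\nabla U_2|\big).
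\end{align*}
Let $d=\|\tilde U\|_2^2+\|\tilde\phi\|_2^2$, so that
$\|\tilde\phi\|_6^2\le Cd$. The first inequality of Lemma \ref{garding} gives
$d'\le C(1+\|U_2\|_{H^3})d$. Hence $d=0$.

\emph{Continuation.} Under \eqref{crit}, Gr\"onwall's inequality in \eqref{X1}
bounds $X_1$, and then \eqref{X2} bounds $X_2$. The local existence time is thus
bounded below on $[0,\min\{T,T^*\})$, which gives $T^*>T$.
\end{proof}

\section{Entropy and the maximum of the density}

Let $\Pi''(s)=\gamma s^{\gamma-2}$ with $\Pi(\bar\rho)=\Pi'(\bar\rho)=0$. Then
$\Pi\ge0$ and $s^\gamma\le C(1+\Pi(s))$. Define
\[
E=\int\Big(\tfrac12\rho|U|^2+\Pi(\rho)\Big),\qquad
D=\int\rho^\alpha|\nabla U|^2,\qquad M=\|\rho\|_\infty .
\]
Test \eqref{U} with $\rho U$, and use \eqref{form} and
$\frac d{dt}\int\Pi(\rho)=\int u\cdot\nabla\rho^\gamma$. This gives
\begin{equation}\label{energy}
E'+\nu\int\rho^\alpha\big(q(\nabla u)+\varepsilon^2q(\nabla w)\big)
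+\nu\int\rho h|w|^2=0 .
\end{equation}

When $(N,\alpha)=(2,\frac12)$, the form $q(A)=|A-\frac12(\tr A)I|^2$ is
degenerate. We then need a weighted Korn inequality.

\begin{lemma}\label{korn}
Let $\psi\in C^1(\T^2)$ with $\|\nabla\psi\|_2\le K$. For all
$f\in H^1(\T^2;\R^2)$,
\[
\int e^\psi|\nabla f|^2\le C(K)\int e^\psi\big|\nabla f-\tfrac12(\dv f)I\big|^2 .
\]
\end{lemma}

\begin{proof}
Write $g_Q$ for the mean of $g$ over an axis-parallel square $Q\subset\R^2$. We
use two known results.
\begin{itemize}
\item Trudinger's inequality \cite{Tr}: there are absolute constants $c_1,c_2>0$
such that the mean over $Q$ of
$\exp\big(c_1|\psi-\psi_Q|^2/\|\nabla\psi\|_{L^2(Q)}^2\big)$ is at most $c_2$.
\item The weighted bound for singular integrals \cite{CF,Pe}: if
$[\omega]:=\sup_Q\omega_Q(\omega^{-1})_Q$ is finite, then the Riesz transforms
$R_j$ have norm at most $C[\omega]$ on $L^2(\R^2,\omega\,dx)$.
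\end{itemize}
Extend $\psi$ periodically. If $Q$ has side at most $1$, the first result gives
$(e^{|\psi-\psi_Q|})_Q\le c_2e^{K^2/(4c_1)}$. On a larger square, the mean of a
positive periodic function is at most four times its mean over a unit square.
Hence $[e^\psi]\le C(K)$.

For $f\in C_c^\infty(\R^2;\R^2)$ let $F=\nabla f-\frac12(\dv f)I$. Then
$\partial_i\partial_jF_{ij}=\frac12\Delta\dv f$, so $\dv f=-2R_iR_jF_{ij}$. The
second result now gives the desired inequality on $\R^2$.

For smooth periodic $f$, apply this to $\chi(x/n)f(x)$ with a fixed nonzero
$\chi\in C_c^\infty(\R^2)$, divide by $n^2$, and let $n\to\infty$. The general
case follows by density.
\end{proof}

\begin{lemma}\label{diss}
There is a constant $C$, depending on $\bar\rho$ and $E(0)$, such that
\[
\sup_{t<T^*}\int\big(\rho|U|^2+\rho^\gamma\big)+\int_0^{T^*}D\,dt\le C .
\]
\end{lemma}

\begin{proof}
Since $q\ge0$, \eqref{energy} gives $E\le E(0)$. If $N\theta<1$, the bound on
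$\int D\,dt$ follows from $q(A)\ge(1-N\theta)|A|^2$. If
$(N,\alpha)=(2,\frac12)$, then
$\|\nabla\log\rho\|_2^2=4\int\rho|w|^2\le CE(0)$. In that case apply Lemma
\ref{korn} to $u$ and $w$ with $\psi=\frac12\log\rho$.
\end{proof}

Let $\Psi$ be a primitive of $s^{(3\alpha-6)/4}$ on $(0,\infty)$, and set
\[
W=\int\rho^{2-\alpha}|w|^4=\alpha^4\int\rho^{3\alpha-2}|\nabla\log\rho|^4
=\alpha^4\|\nabla\Psi(\rho)\|_4^4 .
\]

\begin{lemma}\label{max}
With constants independent of the data,
\begin{equation}\label{W}
W\le CD,\qquad \|\Psi(\rho)-\Psi(\bar\rho)\|_\infty\le CD^{1/4}.
\end{equation}
If $N=2$, or if $N=3$ and $\gamma\le6\alpha-3$, then
\begin{equation}\label{M}
M^{\gamma-\alpha}\le C(1+D),
\end{equation}
where $C$ depends on $\bar\rho$ and $E(0)$.
\end{lemma}

\begin{proof}
Since $\rho^{2-\alpha}w=\alpha\nabla\rho$, we have
\[
W=-\alpha\int\rho\dv(|w|^2w)\le C\int\rho|w|^2|\nabla w|\le CW^{1/2}D^{1/2}.
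\]
Thus $W\le CD$. By conservation of mass, $\rho(\cdot,t)$ takes the value
$\bar\rho$. So the second part of \eqref{W} follows from Morrey's inequality, as
$4>N$.

For \eqref{M} we may assume $M\ge\max\{1,2\bar\rho\}$. Extend $\rho$
periodically and choose $x_0$ with $\rho(x_0)=M$. Let $r\le\sqrt N/2$ be the
distance from $x_0$ to the nonempty set $\{\rho\le M/2\}$. The ball
$B=B_r(x_0)$ covers each point of the torus at most $2^N$ times. On $B$ we have
$M/2\le\rho\le M$, so Lemma \ref{diss} gives
\[
M^\gamma r^N\le C .
\]
At some point of $\partial B$ we have $\rho=M/2$. Morrey's inequality on $B$
therefore gives
\[
(\log2)^4\le Cr^{4-N}\int_B|\nabla\log\rho|^4\le Cr^{4-N}M^{2-3\alpha}W .
\]
Eliminating $r$, we find
\[
M^{3\alpha-2+\gamma(4-N)/N}\le CD .
\]
For $N=2$ the exponent is at least $\gamma-\alpha$ exactly when
$\alpha\ge\frac12$. For $N=3$ this happens exactly when $\gamma\le6\alpha-3$.
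\end{proof}

\section{A joint moment of velocity and density gradient}\label{smom}

\begin{proposition}\label{moment}
Let $N\theta<1$ and $2<p<\infty$. Assume either
\begin{equation}\label{par}
1-\frac2p\le\frac\varepsilon\nu\le1\quad\text{and}\quad
\theta^2p^2<4(p-1)(1-\theta)\Big(\frac1{N-1}-\theta\Big),
\end{equation}
or
\begin{equation}\label{disp}
\varepsilon>\nu\quad\text{and}\quad
1-\frac2p\le\frac\nu\varepsilon\cdot\frac{2\sqrt{1-N\theta}}{2-N\theta}.
\end{equation}
Then there is a functional $Y$ such that every strong solution satisfies
\[
C^{-1}\int\rho|U|^p\le Y\le C\int\rho|U|^p,\qquad Y'\le CM^{\gamma-\alpha}Y .
\]
The constant $C$ is independent of the solution.
\end{proposition}

\begin{proof}
Let $z=v+sw$ with a constant $s\in\mathbb C$. By \eqref{vw},
\begin{equation}\label{z}
\rho\dot z+\rho hw=\dv(\rho^\alpha F_z),\qquad
F_z=\sS\big(\nu\nabla z-s\nabla z^\top+(s^2+\varepsilon^2-\nu^2)\nabla w\big).
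\end{equation}
Where $z\ne0$, put $e=z/|z|$ and
\[
(\sH_zA)_{ij}=A_{ij}+(p-2)\,e_i\operatorname{Re}\sum_k\overline{e_k}A_{kj}.
\]
This real-linear map is self-adjoint for $\langle\cdot,\cdot\rangle$, with
eigenvalues $1$ and $p-1$. Moreover $\nabla(|z|^{p-2}z)=|z|^{p-2}\sH_z\nabla z$.
Testing \eqref{z} with $|z|^{p-2}z$ gives
\[
\frac1p\frac d{dt}\int\rho|z|^p+\int\rho^\alpha\Gamma_z
\le\int\rho h|w||z|^{p-1},\qquad
\Gamma_z:=|z|^{p-2}\langle F_z,\sH_z\nabla z\rangle,
\]
where $\Gamma_z=0$ if $z=0$. We have $h\le CM^{\gamma-\alpha}$. It therefore
suffices to find a finite family of such fields $z$ with
\begin{equation}\label{goal}
\sum_z|z|^p\simeq|U|^p\qquad\text{and}\qquad\sum_z\Gamma_z\ge0
\quad\text{pointwise},
\end{equation}
and to take $Y=\sum_z\int\rho|z|^p$.

\medskip\noindent\emph{An algebraic identity.}
Let $z$, $A$ and $b$ be real. After an orthogonal change of coordinates,
$e=(1,0,\dots,0)$. Then $\sH_z$ multiplies the first row of $A$ by $p-1$. With
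$x=A_{11}$ and $y=\sum_{j\ge2}A_{jj}$ we obtain
\begin{equation}\label{alg}
\begin{aligned}
\langle\sS(A-bA^\top),\sH_zA\rangle
={}&\sum_{j\ge2}\big[(p-1)A_{1j}^2-bp\,A_{1j}A_{j1}+A_{j1}^2\big]\\
&+\sum_{2\le i<j}\big[A_{ij}^2-2bA_{ij}A_{ji}+A_{ji}^2\big]+(1-b)Q,
\end{aligned}
\end{equation}
where
\[
Q=(p-1)(1-\theta)x^2-\theta p\,xy+\Big(\frac1{N-1}-\theta\Big)y^2
+\sum_{j\ge2}\Big(A_{jj}-\frac y{N-1}\Big)^2 .
\]
The second condition in \eqref{par} says that $Q$ is a positive definite form in
the diagonal entries of $A$.

\medskip\noindent\emph{Case 1: $\varepsilon<\nu$.}
Take the two fields $z=v+\nu bw$ with $b=\pm\sqrt{1-\varepsilon^2/\nu^2}$. They
determine $v$ and $w$, so the first part of \eqref{goal} holds. By \eqref{z},
$F_z=\nu\sS(\nabla z-b\nabla z^\top)$. We have $|b|<1$, and the first condition
in \eqref{par} gives $b^2p^2\le4(p-1)$. So every term on the right of
\eqref{alg} is nonnegative, and $\Gamma_z\ge0$ for both fields.

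\medskip\noindent\emph{Case 2: $\varepsilon=\nu$.}
Take $z_k=v+k\delta w$ for $k=-1,0,1$, with $\delta>0$ to be chosen. The first
part of \eqref{goal} holds, and
$F_{z_k}=\sS(\nu\nabla z_k-k\delta\nabla z_0^\top)$. For $b=0$ the form
\eqref{alg} is positive definite. Hence, with $m=\max_k|z_k|$,
\[
\sum_k\Gamma_{z_k}\ge c\sum_k|z_k|^{p-2}|\nabla z_k|^2
-C\delta\,m^{p-2}\sum_k|\nabla z_k|^2,
\]
where $c,C>0$ do not depend on $\delta$.

Since $z_{-1}+z_1=2z_0$, each $z_k$ is a linear combination of the other two,
with coefficients $(2,-1)$ or $(\frac12,\frac12)$. At a given point, order the
indices so that $m=|z_i|\ge|z_j|\ge|z_l|$. Then $|z_j|\ge m/3$ and
$|\nabla z_l|^2\le5(|\nabla z_i|^2+|\nabla z_j|^2)$. Therefore
\[
\sum_k|z_k|^{p-2}|\nabla z_k|^2\ge\frac16\Big(\frac m3\Big)^{p-2}
\sum_k|\nabla z_k|^2 .
\]
So \eqref{goal} holds for small $\delta$.

\medskip\noindent\emph{Case 3: $\varepsilon>\nu$.}
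Take the single complex field $z=v+i\nu bw$ with
$b=\sqrt{\varepsilon^2/\nu^2-1}$. Then $|z|^2=|v|^2+\nu^2b^2|w|^2\simeq|U|^2$.
Consider a point where $z\ne0$ and $A=\nabla z\ne0$. Split $A=A_s+A_a$, where
$A_s^\top=A_s$ and $A_a^\top=-A_a$. By \eqref{z},
\[
F_z=\nu(1-ib)\,\sS A_s+\nu(1+ib)A_a .
\]
The two subspaces are orthogonal for the Hermitian product, and $\sS$ is
Hermitian and preserves them. Hence
\[
\langle F_z,A\rangle=\nu\langle\sS A,A\rangle,\qquad |F_z|=\varepsilon|\sS A|.
\]

If a self-adjoint map $\mathsf B$ has spectrum in $[m_1,m_2]\subset(0,\infty)$,
then $(m_2-\mathsf B)(\mathsf B-m_1)\ge0$. This gives the Kantorovich inequality
\[
(m_1+m_2)\langle\mathsf BA,A\rangle\ge|\mathsf BA|^2+m_1m_2|A|^2
\ge2\sqrt{m_1m_2}\,|\mathsf BA||A| .
\]
Apply it to $\sS$ and to $\sH_z$, and use \eqref{disp}. With angles measured in
the real inner product $\langle\cdot,\cdot\rangle$, we get
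\[
\cos\angle(F_z,A)\ge\frac\nu\varepsilon\cdot\frac{2\sqrt{1-N\theta}}{2-N\theta}
\ge1-\frac2p,\qquad
\cos\angle(A,\sH_zA)\ge\frac{2\sqrt{p-1}}p .
\]
Since $(1-2/p)^2+4(p-1)/p^2=1$, the two angles add up to at most $\pi/2$. The
triangle inequality for angles gives $\langle F_z,\sH_zA\rangle\ge0$, that is,
$\Gamma_z\ge0$.
\end{proof}

\section{Global existence}\label{sglobal}

Fix $T<\infty$. All estimates in this section hold on $[0,\min\{T,T^*\})$. The
constant $C_T$ depends only on $T$ and the quantities listed in Theorem
\ref{main}. By Lemmas \ref{diss} and \ref{max},
$\int M^{\gamma-\alpha}dt\le C_T$. So whenever Proposition \ref{moment} applies,
Gr\"onwall's inequality gives
\begin{equation}\label{Yp}
\int\rho|U|^p\le C_T .
\end{equation}
We now verify \eqref{crit} under \eqref{h2} or \eqref{h3}.

\subsection{The case $\frac12<\alpha<1$}

Take $p=1/\theta$. Then $p>N$ and $1-2/p=2\alpha-1$.

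If $\varepsilon>\nu$, condition \eqref{disp} is exactly
$\varepsilon/\nu\le K_N(\alpha)$. If $\varepsilon\le\nu$, the first condition in
\eqref{par} is $\varepsilon/\nu\ge2\alpha-1$, and the second is
$\theta<4\alpha^2(\frac1{N-1}-\theta)$. For $N=2$ the latter reads
$1-\alpha<4\alpha^3$, which means $\alpha>\frac12$. For $N=3$ it reads
$1-\alpha<4\alpha^3-2\alpha^2$, which means $\alpha>\alpha_*$.

So \eqref{Yp} holds. Since $w=\alpha\rho^{-\theta}\nabla\log\rho$ and
$p\theta=1$,
\[
\alpha^p\|\nabla\log\rho\|_p^p=\int\rho|w|^p\le C_T .
\]
Morrey's inequality gives $\|\log\rho-\log\bar\rho\|_\infty\le C_T$. Together
with \eqref{Yp}, this proves \eqref{crit}.

\subsection{The case $N=2$, $\alpha=\frac12$}

Here $\varepsilon,\nu>0$ are arbitrary, and we estimate
$D=\int\rho^{1/2}|\nabla U|^2$ directly. Put
\[
G=|\nabla U|,\qquad J=\int\rho|w|^2G^2,\qquad Z=\|\rho^{1/4}G^2\|_2 .
\]
The continuity equation gives
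\[
\tfrac12D'=\int\rho^{1/2}\langle\nabla U,\nabla\dot U-\nabla U\,\nabla u\rangle
+\tfrac14\int\rho^{1/2}G^2\dv u .
\]
Integrating by parts and using $\nabla\rho^{1/2}=\rho w$, we have
\[
\int\rho^{1/2}\langle\nabla U,\nabla\dot U\rangle
=-\int\big(\Delta U+\rho^{1/2}(\nabla U)w\big)\cdot\rho^{1/2}\dot U .
\]
By \eqref{U},
\[
\rho^{1/2}\dot U=\cL U+\rho^{1/2}(\cA\nabla U)w-2\gamma\rho^\gamma(w,0).
\]
The leading term $\int\cL U\cdot\Delta U$ thus carries no density weight. Lemma
\ref{garding} with $\zeta=1$ and Young's inequality give
\begin{equation}\label{D1}
D'+c_0X_2\le C\Big(J+\int\rho^{1/2}G^3+\int\rho^{2\gamma}|w|^2\Big).
\end{equation}

By Lemma \ref{diss} and \eqref{M},
\[
\int\rho^{2\gamma}|w|^2\le CM^{2\gamma-1}\le C(1+D)^2 .
\]
By Cauchy--Schwarz and \eqref{W},
\[
J\le W^{1/2}Z\le CD^{1/2}Z,\qquad \int\rho^{1/2}G^3\le D^{1/2}Z .
\]
To bound $Z$, use $W^{1,1}(\T^2)\subset L^2(\T^2)$ and
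$|\nabla\rho^{1/4}|=\frac12\rho^{3/4}|w|$:
\[
Z\le C\int\rho^{1/4}G\,\big(G+|\nabla^2U|+\rho^{1/2}|w|G\big)
\le CD^{1/2}\big(X_2^{1/2}+J^{1/2}\big)
\le CD^{1/2}X_2^{1/2}+CD^{3/4}Z^{1/2}.
\]
Hence $D^{1/2}Z\le C(DX_2^{1/2}+D^2)$. Inserting these bounds in \eqref{D1} and
absorbing $X_2$, we obtain
\[
D'\le C(1+D)^2 .
\]
Since $\int(1+D)\,dt\le C_T$, Gr\"onwall's inequality gives $D\le C_T$.

Now \eqref{M} bounds $\rho$ from above. Since $\Psi(s)=-8s^{-1/8}$ up to a
constant, \eqref{W} bounds $\rho$ from below. The bounds on $E$ and $D$ then
give $\|U\|_{H^1}\le C_T$. This proves \eqref{crit} with $p=4$.

\subsection{The case $\alpha=1$}

Here $\varepsilon=\nu$, $\theta=0$ and $w=\nabla\log\rho$. Condition \eqref{par}
holds with $p=4$. So \eqref{Yp} bounds $\|\nabla\rho^{1/4}\|_4$, and hence
$\rho\le C_T$.

It remains to bound $\rho$ from below. We use the logarithmic relation between
$\|v\|_\infty$ and $\min\rho$ found in \cite{HMZ}. We derive it from a scalar
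maximum principle, in the manner of \cite{GHL}. Put
\[
g(t)=1+\|v(t)\|_\infty^2,\qquad
L(t)=1+\max_{\T^N\times[0,t]}(-\log\rho)_+,\qquad
\mathcal Df=\dot f-\nu\rho^{-1}\dv(\rho\nabla f).
\]
By \eqref{vw}, $\mathcal Dv=-\gamma\rho^{\gamma-1}w$. By the continuity
equation, $\mathcal D\log\rho=-\dv v-\nu|w|^2$. Thus
$\Phi=\frac12|v|^2+\log\rho$ satisfies
\[
\mathcal D\Phi=-\nu|\nabla v|^2-\dv v-\nu|w|^2-\gamma\rho^{\gamma-1}v\cdot w
\le C_T\,g(t).
\]
Let $k(t)=\max\Phi(\cdot,0)+C_T\int_0^tg$. Testing with $\rho(\Phi-k)_+$ shows
that $\Phi\le k$. Therefore $g(t)\le C_TL(t)+C_T\int_0^tg$. Since $L$ is
nondecreasing, Gr\"onwall's inequality gives
\[
g(t)\le C_TL(t).
\]

Next, $\ell=-\log\rho$ satisfies
\[
\ell_t-\nu\Delta\ell=\dv v+v\cdot w-\nu|w|^2\le\dv v+\frac{|v|^2}{4\nu}.
\]
We use Duhamel's formula, the positivity of the heat kernel, and the bound
$\|e^{\nu s\Delta}\dv v\|_\infty\le Cs^{-1/2}\|v\|_\infty$. They give
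\[
L(t)\le C_TL(t)^{1/2}+C_T\int_0^tL(s)\,ds .
\]
The inequalities of Young and Gr\"onwall yield $L\le C_T$. Together with
\eqref{Yp}, this proves \eqref{crit} with $p=4$.

\medskip
In all three cases, Proposition \ref{local} now gives $T^*=\infty$ and
\begin{equation}\label{finite}
\sup_{[0,T]}\big(\|\rho\|_\infty+\|\rho^{-1}\|_\infty+\|U\|_{H^2}\big)\le C_T
\qquad\text{for every }T<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{second}]
Here $N=2$ and $\theta<\frac12$. At $p=2$ we have $1-2/p=0$, and the second
inequality of \eqref{par} reads $\theta^2<(1-\theta)^2$, which is true. So we
can choose $p>2$ with $p\theta<1$ such that \eqref{par} or \eqref{disp} holds.
Then \eqref{Yp}, with $T=T^*$, bounds $\|\nabla\rho^{1/p-\theta}\|_p$. By
Morrey's inequality, $\rho$ is bounded above on $[0,T^*)$. If $\rho$ were also
bounded away from zero, \eqref{crit} would hold with $T=T^*$. This contradicts
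Proposition \ref{local}.
\end{proof}

\section{Uniform bounds and exponential convergence}\label{sdecay}

We finish the proof of Theorem \ref{main}. After a Galilean transformation we
may assume $\bar u=0$. Momentum is conserved and $\rho w=\nabla\rho^\alpha$, so
$\int\rho U=0$ for all $t$. In Steps 1 and 2, constants depend only on
$\bar\rho$ and the parameters.

\medskip\noindent\emph{Step 1: Lyapunov functionals near equilibrium.}
Consider a time interval on which
\begin{equation}\label{near}
\bar\rho/2\le\rho\le2\bar\rho,\qquad X_1\le1 .
\end{equation}
The inequalities of Poincar\'e (with $\int\rho U=0$) and Morrey give
\begin{equation}\label{poin}
\|U\|_{H^1}^2\le CX_1,\qquad
\|\rho-\bar\rho\|_\infty^2\le C\|w\|_4^2\le CX_1,\qquad E\le CX_1 .
\end{equation}
Since $q\ge0$, we may bound the weight $\rho^\alpha$ in \eqref{energy} below by
a constant and then use \eqref{null}. Combining this with Lemma \ref{high} for
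$p=6$, we get
\[
E'\le-cX_1,\qquad X_1'+cX_2\le CX_1,\qquad X_2'\le CX_2 .
\]
Put $\mathcal E_1=k_1E+X_1$ and $\mathcal E_2=k_2\mathcal E_1+X_2$. Choose $k_1$
large, and then $k_2$ large. We obtain
\begin{equation}\label{lyap}
\begin{aligned}
&X_1\le\mathcal E_1\le C_1X_1,&\qquad&\mathcal E_1'\le-cX_2,\\
&c\|U\|_{H^2}^2\le\mathcal E_2\le CX_2,&&
\mathcal E_2'\le-X_2\le-2\sigma\mathcal E_2,
\end{aligned}
\end{equation}
for some $\sigma>0$.

\medskip\noindent\emph{Step 2: small dissipation at one time is enough.}
We claim that there is $\eta>0$ such that $D(t_0)\le\eta$ implies \eqref{near}
for all $t\ge t_0$.

The function $\Psi$ is continuous and strictly increasing. So for small $\eta$,
\eqref{W} gives $\|\rho(t_0)-\bar\rho\|_\infty\le\bar\rho/4$, and then
$X_1(t_0)\le C\eta$. As long as \eqref{near} holds after $t_0$, \eqref{lyap}
gives $X_1\le C_1X_1(t_0)\le C\eta$. For small $\eta$, this and \eqref{poin}
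imply $X_1\le\frac12$ and $\|\rho-\bar\rho\|_\infty\le\bar\rho/4$. These bounds
are strictly stronger than \eqref{near}, so the claim follows by continuity.

\medskip\noindent\emph{Step 3: conclusion.}
Constants may now depend on the data as in Theorem \ref{main}. By Lemma
\ref{diss}, $\int_0^\infty D\,dt\le C_0$. So there is a time
$t_0\le T_0:=1+C_0/\eta$ with $D(t_0)\le\eta$. On $[0,T_0]$ we use
\eqref{finite}, and on $[t_0,\infty)$ we use \eqref{near} and \eqref{lyap}.
Together they give
\[
C^{-1}\le\rho\le C,\qquad \|U(t)\|_{H^2}\le Ce^{-\sigma t}\qquad(t\ge0).
\]
Finally, $u=v-\nu w$ and $\nabla\rho=\alpha^{-1}\rho^{2-\alpha}w$. The product
rule, Sobolev's inequality and Poincar\'e's inequality give
\[
\|\rho-\bar\rho\|_{H^3}+\|u\|_{H^2}\le C\big(1+\|U\|_{H^2}^2\big)\|U\|_{H^2}
\le Ce^{-\sigma t}.
\]
This proves Theorem \ref{main}.\qed

\end{document}
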